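\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\widetilde p}
\newcommand{\tL}{\widetilde L}

\title{Private Matchings from a Single Noisy Price Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu, Huang, Roth, Roughgarden, and Wu proved that $n$ bidders can be matched to
$k$ types of goods under $\eps$-joint differential privacy, losing only
$\alpha n$ in welfare, once each good has
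$\polylog(n,k,1/\alpha)/(\alpha^3\eps)$ copies. Their proof follows an ascending
auction through a system of private streaming counters. We give a short proof
that uses the Laplace mechanism once. If the supply of each good grows linearly
with its price, then one bidder moves the market-clearing prices very little in
$\ell_1$ norm, however many goods there are. So we can compute these prices
non-privately, add noise, and let each bidder choose for herself. The same
algorithm gives the multiplicative form of the theorem without knowing the
optimal welfare. A separate short argument recovers the extension to gross
substitutes, and shows that it holds for arbitrary valuations.
\end{abstract}

\section{Introduction}

A market has $n$ bidders and $k$ types of goods, with $s$ copies of each. Bidder
$i$ wants at most one item and has a private value $v_{ij}\in[0,1]$ for type $j$.
We would like to find a matching whose total value is close to the optimum $\OPT$
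while keeping the values secret. A good matching reveals what the bidders like,
so it cannot be published. The appropriate requirement is \emph{joint
differential privacy} \cite{KPRU14}: each bidder is told only her own item, and
the items of all the others, taken together, reveal little about her.

Hsu, Huang, Roth, Roughgarden, and Wu \cite{HHRRW16} showed that a
polylogarithmic supply is enough for this. They simulate the auction of Kelso and
Crawford \cite{KC82} and publish its whole history. This takes a private counter
for every good, a privacy analysis of many counters on adaptively chosen streams,
and a further counter to stop the auction. It also takes a bound, in the presence
of noise, on how many bidders are still unsatisfied at that point. In this paper
we show that none of this is needed. Only the final prices have to be published,
and they are stable enough to be perturbed directly.

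\subsection{Our Techniques and Results}

We prove the main theorem of \cite{HHRRW16}, in both its additive and its
multiplicative form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $\eps>0$ and
$\alpha,\gamma\in(0,1)$, a polynomial-time $\eps$-jointly differentially private
algorithm has the following guarantee. If
\[
  s\;\ge\; s^*:=\frac{C}{\alpha^3\eps}\,\ln^2\frac{nk}{\alpha\gamma},
\]
then with probability at least $1-\gamma$ it outputs a feasible matching of
welfare at least $\OPT-\alpha n$. If also every nonzero value is at least
$\lambda$ and $\OPT\ge\lambda s^*$, then with the same probability the matching
is feasible and has welfare at least $(1-\alpha/\lambda)\OPT$.
\end{theorem}

Two things prevent us from simply adding noise to Walrasian prices. One bidder
can change the prices a lot, and a tiny change in the prices can change the
demand a lot. Each problem has a direct remedy.
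\begin{enumerate}
\item \emph{Make the supply elastic.} At price $p_j$ we offer $c+mp_j$ copies of
good $j$, where $c$ is slightly below $s$ and $m\approx\alpha s$. When a bidder
changes her values, she adds at most one unit of demand to the goods whose prices
rise, and nobody else adds any. The supply of these goods grows by $m$ times
their total price increase, so that increase is $O(1/m)$.
\item \emph{Make the demand smooth.} Bidder $i$ picks good $j$ with probability
proportional to $e^{(v_{ij}-p_j)/\tau}$, where $\tau\approx\alpha$ up to a
logarithm. Price errors of size $\alpha\tau$ then change each probability by a
factor of only $1\pm O(\alpha)$.
\end{enumerate}
The Laplace noise has scale about $1/(m\eps)$, and we can tolerate $\alpha\tau$.
This is the condition $s\gtrsim1/(\alpha^3\eps)$. The complete proof of the
additive guarantee for $\eps\le1/\alpha$ is in Sections
\ref{sec:overview}--\ref{sec:utility}. Sections \ref{sec:mult} and
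\ref{sec:large} add the multiplicative guarantee and the very large values of
$\eps$.

Hsu et al.\ also treat bidders with gross substitutes valuations over bundles.
Section \ref{sec:general}, which is independent of the proof of Theorem
\ref{thm:main}, obtains their guarantee for $\eps\le1$ without any assumption of
substitutability. For matchings it also lowers $\alpha^{-3}$ to $\alpha^{-2}$.
That section does use a private counter, which we analyze in full.

\subsection{Related Work}

Differential privacy and the Laplace mechanism are due to Dwork et al.\
\cite{DMNS06}. Coordinating the bidders through a private public signal, the
\emph{billboard model}, and holding back some supply to absorb errors both come
from \cite{HHRRW16}. Later algorithms for general convex and packing programs run
noisy iterations on the dual prices \cite{HHRW16,HZ18,HZ19}. They need a supply
polynomial in $k$, so they do not imply Theorem \ref{thm:main}. Other recent work
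studies edge-private unweighted matchings, with approximation factor near $2$
\cite{DLLZ}, and private online allocation \cite{YZMR26}.

The closest precursor of our algorithm is that of Cummings et al.\
\cite{CLRRW16}. They regularize the matching program so that a single price
vector tells each bidder what to do. They obtain privacy by a generic
transformation whose error grows with the length of the message, and hence with
$k$. Adding noise to the solution of a regularized problem is the \emph{output
perturbation} of Chaudhuri, Monteleoni, and Sarwate \cite{CMS11}, and our elastic
supply amounts to a quadratic regularizer on the prices. The usual analysis by
strong convexity bounds the $\ell_2$ sensitivity, which again costs a power of
$k$ under pure privacy. We bound the $\ell_1$ sensitivity instead, by looking at
the set of goods whose prices rose. This is a familiar step in the theory of
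substitutes (see, e.g., \cite{BGH13}). Our demand rule is the logit rule
\cite{McF74}, used for matchings by Agrawal, Zadimoghaddam, and Mirrokni
\cite{AZM18}. Our contribution is the observation that these pieces give Theorem
\ref{thm:main} in one step.

Section \ref{sec:general} uses a potential in the style of Rosenthal
\cite{Ros73} and the tree counter of \cite{DNPR10,CSS11}. Rogers and Roth
\cite{RR14} earlier combined these two tools to run private best-response
dynamics in congestion games. Our convergence argument follows the pattern of
block-coordinate Frank--Wolfe \cite{LJSP13} and of multiplicative drift
\cite{DG13}.

\section{Preliminaries}

\subsection{The Allocation Problem}

A matching assigns each bidder at most one good. It is \emph{feasible} if no good
is assigned more than $s$ times, and its \emph{welfare} is the sum of the values
received.\footnote{If good $j$ has $s_j\ge s$ copies, use $c_j=(1-5\eta)s_j$ in
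Section \ref{sec:matching} and $m_j=\eta s_j$ in Section \ref{sec:general}. The
proofs are unchanged.} For matchings we assume $n>s\ge1$, since otherwise
everyone can take her favorite good. As in \cite{HHRRW16}, privacy holds
unconditionally, feasibility holds with high probability, and we compute with
real numbers.

We use the Chernoff bound in the following form. Let $S$ be a sum of independent
$[0,1]$-valued variables with $\EE S\le M$, and let $0<\eta\le1$. Then
\begin{equation}\label{eq:chernoff}
  \Pr[S\ge\EE S+\eta M]\le e^{-\eta^2M/3}
  \qquad\text{and}\qquad
  \Pr[S\le\EE S-\eta M]\le e^{-\eta^2M/3}.
\end{equation}
Sections \ref{sec:mult} and \ref{sec:large} also use the \emph{integrality} of
the bipartite matching polytope: every feasible fractional matching is a convex
combination of feasible matchings.

\subsection{Differential Privacy Preliminaries}

Two inputs are \emph{$i$-neighbors} if they agree except for the valuation of
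bidder $i$, which may change arbitrarily.

\begin{definition}[\cite{DMNS06,KPRU14}]
An algorithm $\mathcal M$ is \emph{$\eps$-differentially private} if
$\Pr[\mathcal M(v)\in S]\le e^\eps\Pr[\mathcal M(v')\in S]$ for all $i$, all
$i$-neighbors $v,v'$, and all events $S$. It is \emph{$\eps$-jointly
differentially private} if this is required only for events $S$ that depend on
the shares of the bidders other than $i$.
\end{definition}

The distribution $\Lap(\sigma)$ has density $e^{-|x|/\sigma}/(2\sigma)$, and it
exceeds $t$ in absolute value with probability $e^{-t/\sigma}$. Suppose that a
vector changes by at most $\Lambda$ in $\ell_1$ norm between neighbors. Adding
independent $\Lap(\Lambda/\eps)$ noise to its coordinates is then
$\eps$-differentially private, because the two densities have ratio at most
$e^\eps$. This is the \emph{Laplace mechanism} \cite{DMNS06}.

\begin{lemma}[Billboard lemma \cite{HHRRW16}]\label{lem:billboard}
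If each bidder draws her share independently, using only her own valuation and an
$\eps$-differentially private message, then the allocation is $\eps$-jointly
differentially private.
\end{lemma}
\begin{proof}
Given the message, the probability of an event about the bidders other than $i$
is the same for two $i$-neighbors. Average this probability over the message.
\end{proof}

\section{Private Max-Weight Matching}\label{sec:matching}

\subsection{Overview of the Algorithm}\label{sec:overview}

Set
\[
  \eta=\frac{\alpha}{12},\qquad \tau=\frac{\eta}{\ln(3nk)},\qquad
  c=(1-5\eta)s,\qquad m=\eta s.
\]
Besides the goods $1,\dots,k$, each bidder has the option $0$ of staying
unmatched, with $v_{i0}=p_0=0$. At prices $p\in\mathbb R^k$, bidder $i$ gives
option $j$ the weight $w_{ij}(p)=e^{(v_{ij}-p_j)/\tau}$, except that goods
$j\ge1$ with $v_{ij}=0$ get weight $0$. Her \emph{demand} is the distribution
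\[
  x_{ij}(p)=\frac{w_{ij}(p)}{\sum_{l=0}^k w_{il}(p)}.
\]
The total demand for good $j$, its \emph{excess demand}, and the expected welfare
are
\[
  X_j(p)=\sum_i x_{ij}(p),\qquad
  e_j(p)=X_j(p)-(c+mp_j),\qquad
  V(p)=\sum_{i,j}v_{ij}x_{ij}(p).
\]

\begin{algorithm}[\textbf{NoisyPrices}]\label{alg:match}\leavevmode
\begin{enumerate}
\item Start from $p=0$. While some good has $e_j(p)>\eta/k$, raise the price of
the first such good by $\delta=\eta/\bigl(k(m+n/\tau)\bigr)$.
\item Publish $\tp=p+\nu$, where the $\nu_j$ are independent
$\Lap\bigl(4/(m\eps)\bigr)$ variables.
\item Each bidder $i$ independently draws her option from $x_i(\tp)$.
\end{enumerate}
\end{algorithm}

The first step is internal and involves no noise. All we need from it is that it
nearly clears the market.

\begin{lemma}\label{lem:clear}
Step 1 ends after at most $2k/\delta$ increments, with $p\in[0,2]^k$ and
\begin{equation}\label{eq:clear}
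  e_j(p)\le\eta/k\ \text{ for every good $j$},\qquad
  e_j(p)\ge0\ \text{ whenever $p_j>0$}.
\end{equation}
\end{lemma}
\begin{proof}
We have $|\partial x_{ij}/\partial p_j|=x_{ij}(1-x_{ij})/\tau\le1/\tau$. So
raising $p_j$ by $\delta$ lowers $e_j$ by at most $\eta/k$, and it lowers no
other excess demand. The second condition of \eqref{eq:clear} therefore holds
throughout. Consequently $p_j>0$ implies
$1/2\le c\le X_j(p)\le ne^{(1-p_j)/\tau}$, which gives
$p_j\le1+\tau\ln(2n)\le2$. This bounds the number of increments. The first
condition is the stopping rule.
\end{proof}

\subsection{Privacy Analysis}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:sens}
If Step 1 produces $p$ and $p'$ on two $i$-neighbors, then $\|p-p'\|_1\le4/m$.
\end{lemma}
\begin{proof}
Let primes refer to the second input, and let $A=\{j:p_j>p'_j\}$. Every $j\in A$
has $p_j>0$, so \eqref{eq:clear} gives $c+mp_j\le X_j(p)$ and
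$X'_j(p')\le c+mp'_j+\eta/k$. Hence
\[
  m\sum_{j\in A}(p_j-p'_j)\;\le\;\sum_{j\in A}\bigl(X_j(p)-X'_j(p')\bigr)+\eta .
\]
Consider a bidder other than $i$. When the prices move from $p'$ to $p$, her
weights inside $A$ can only fall and her other weights can only rise. So her
total demand for $A$ does not increase. Bidder $i$ contributes at most $1$. The
right side is thus at most $1+\eta\le2$. By symmetry, the same bound holds for
the goods with $p_j<p'_j$.
\end{proof}

\begin{theorem}\label{thm:privacy}
\textbf{NoisyPrices} is $\eps$-jointly differentially private.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sens}, Step 2 is the Laplace mechanism. Apply Lemma
\ref{lem:billboard} to the message $\tp$.
\end{proof}

\subsection{Utility Analysis}\label{sec:utility}

\begin{theorem}\label{thm:welfare}
Suppose that
\[
  s\;\ge\;s_0:=\max\Bigl\{\frac{8\ln(3nk)}{\eta^3\eps},\ \frac{3}{\eta^2}\Bigr\}
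  \cdot\ln\frac{4k}{\gamma}.
\]
Then with probability at least $1-\gamma$, \textbf{NoisyPrices} outputs a
feasible matching of welfare at least $\OPT-\alpha n$.
\end{theorem}

\begin{remark}
The first term of the maximum is the larger one whenever $\eps\le1/\alpha$. Its
factor $\ln(3nk)$ takes the place of $\log^{5/2}(72n/\alpha^2)$ in
\cite{HHRRW16}. If $k>n$, each bidder may first set all but her $n$ largest
values to zero. This leaves $\OPT$ unchanged and lets us use $\ln(3n^2)$ for
$\ln(3nk)$.
\end{remark}

We first analyze the prices $p$ of Step 1, and then the effect of the noise.
Write $H(x_i)=\sum_{j=0}^kx_{ij}\ln(1/x_{ij})$ for the entropy of a demand.

\begin{lemma}\label{lem:dual}
$V(p)\ge(1-5\eta)\OPT-\tau\sum_iH(x_i(p))$.
\end{lemma}
\begin{proof}
Let $u_i=\tau\ln\sum_{l=0}^kw_{il}(p)$. Then $u_i\ge0$ and $v_{ij}\le u_i+p_j$
for all $j$. Summing over an optimal matching gives
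$\OPT\le\sum_iu_i+s\sum_jp_j$. On the other hand,
$v_{ij}=u_i+p_j-\tau\ln(1/x_{ij})$ whenever $x_{ij}>0$. Multiplying by $x_{ij}$
and summing,
\[
  V(p)=\sum_iu_i+\sum_jp_jX_j(p)-\tau\sum_iH(x_i(p)).
\]
By \eqref{eq:clear}, $X_j(p)\ge c=(1-5\eta)s$ whenever $p_j>0$. The claim
follows.
\end{proof}

\begin{lemma}\label{lem:noise}
With probability at least $1-\gamma/4$, we have $V(\tp)\ge(1-\eta)V(p)$ and
$X_j(\tp)\le(1-\eta)s$ for every good $j$.
\end{lemma}
\begin{proof}
Each $|\nu_j|$ exceeds $\eta\tau/2$ with probability
$e^{-\eta\tau m\eps/8}\le\gamma/(4k)$. If none does, then every weight changes by
a factor within $e^{\pm\eta/2}$, and so every $x_{ij}$ changes by a factor within
$e^{\pm\eta}$. This gives the first claim. By Lemma \ref{lem:clear},
$X_j(p)\le c+2m+\eta/k\le(1-2\eta)s$. Since $e^\eta(1-2\eta)\le1-\eta$, the
second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:welfare}]
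Fix $\tp$ as in Lemma \ref{lem:noise}. Since $\tau H(x_i)\le\tau\ln(k+1)\le\eta$
and $\OPT,V(p)\le n$, the two lemmas give $V(\tp)\ge\OPT-7\eta n$. The choices in
Step 3 are independent. By \eqref{eq:chernoff} with $M=s$, each good is chosen
more than $s$ times with probability at most $\gamma/(4k)$. By
\eqref{eq:chernoff} with $M=n\ge s_0$, the welfare is below $\OPT-8\eta n$ with
probability at most $\gamma/4$. A union bound completes the proof.
\end{proof}

\subsection{Multiplicative Approximation to Welfare}\label{sec:mult}

The algorithm needs no change, and it need not know $\lambda$ or $\OPT$.

\begin{theorem}\label{thm:mult}
Suppose that every nonzero value is at least $\lambda\in(0,1]$, that $s\ge s_0$,
and that $\OPT\ge\lambda s_0$. Then with probability at least $1-\gamma$,
\textbf{NoisyPrices} outputs a feasible matching of welfare at least
$(1-\alpha/\lambda)\OPT$.
\end{theorem}
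\begin{proof}
Let $N=\OPT/\lambda$, so that $N\ge\max\{1,\OPT,s_0\}$. The fractional matchings
$x(p)$ and $x(\tp)$ above are feasible, so $V(p),V(\tp)\le\OPT\le N$ by
integrality. Only goods of value at least $\lambda$ are demanded, so
$\sum_jX_j(p)\le V(p)/\lambda\le N$. Now use the inequality
$x\ln(1/x)\le x\ln(1/a)+a-x$, with $a=1$ for option $0$ and $a=1/(nk)$ for the
goods. It gives
\[
  \tau\sum_iH(x_i(p))\;\le\;\tau\Bigl(\ln(nk)\sum_jX_j(p)+1\Bigr)\;\le\;\eta N.
\]
The proof of Theorem \ref{thm:welfare} now applies with $N$ in place of $n$.
\end{proof}

\subsection{Very Large Privacy Parameters}\label{sec:large}

The term $3/\eta^2$ in $s_0$ comes from independent rounding, and it matters only
when $\eps>1/\alpha$. For completeness we remove it. In that range the bidders
can afford to publish several samples of their demand by randomized response
\cite{War65}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
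Let $K=(k+1)(1+1/\eta)$ and $\ell=\ln(4nK/\gamma)$. We show that
$s_1=16\ell^2/(\eta^3\eps)$ can serve as the threshold $s^*$. Lowering $\eps$ if
necessary, assume $s_1\ge1$. If $\eps\le2\ell$, then $s_1\ge s_0$ and Theorems
\ref{thm:privacy}, \ref{thm:welfare}, and \ref{thm:mult} apply.

Otherwise let $q=\lfloor\eps/(2\ell)\rfloor\ge\eps/(4\ell)$, and run Steps 1 and
2 with privacy parameter $\eps/2$. Each bidder draws $q$ independent options from
$x_i(\tp)$ and lists them with their values rounded down to multiples of $\eta$.
With probability $1-\gamma/(4n)$ she publishes this list. Otherwise she publishes
a uniformly random one of the at most $K^q$ possible lists. We output a
maximum-weight feasible matching for the published pairs and values.

Whatever her valuation, a bidder publishes each list with probability at least
$\gamma/(4nK^q)\ge e^{-q\ell}\ge e^{-\eps/2}$. Given $\tp$, the other lists do
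not depend on her. So the entire output is $\eps$-differentially private.

Lemma \ref{lem:noise} still holds, and all lists are true with probability at
least $1-\gamma/4$. Giving each draw weight $1/q$ defines a fractional matching.
We have $qs_1\ge3\ell/\eta^2$, so \eqref{eq:chernoff} with $M=qs$ and $M=qn$
shows that it is feasible and has value at least $\OPT-8\eta n$, except with
probability $\gamma/2$. Rounding the values costs at most $\eta n$. By
integrality, the output has welfare at least $\OPT-9\eta n$. In the
multiplicative case, $N$ replaces $n$ as in Theorem \ref{thm:mult}.
\end{proof}

\section{Extension to Gross Substitute and General Valuations}\label{sec:general}

A bidder who takes many items can move the clearing prices further, so for
bundles we use a different argument. Prices again increase with the load, but now
the bidders take turns responding to them.

A bundle is a vector $z\in\{0,\dots,s\}^k$, and $v_i(z)\in[0,1]$ is arbitrary. A
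\emph{demand query} at prices $p$ returns a maximizer of $v_i(z)-p\cdot z$, with
ties broken by a fixed rule. Let $d=ks$ be the number of items. Let $r\ge1$ be a
public bound such that, for every admissible valuation, each bundle contains a
sub-bundle of at most $r$ items that is worth at least as much. We may always
take $r=d$, and $r=1$ for matchings. Keep $\eta=\alpha/12$ and $m=\eta s$, and
set
\begin{gather*}
  D=\min\{d,nr\},\qquad b=\min\{r,1/\eta\},\qquad
  T=\Bigl\lceil2n\ln\frac{3n}{\alpha\gamma}\Bigr\rceil,\qquad
  h=\lceil\log_2(T+1)\rceil,\\
  R=\frac{2T}{n}+\log_2\frac{3n}{\gamma},\qquad
  \sigma=\frac{4bRh}{\eps},\qquad E=h\sigma\ln\frac{3kT}{\gamma}.
\end{gather*}
Let $f$ be the function that equals $0$ up to $s-2m$, equals $1$ from $s-m$ on,
and is linear in between. For $t\ge1$, let $t^-$ be $t$ with its lowest nonzero
binary digit cleared.

\begin{algorithm}[\textbf{NoisyTrades}]
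Publish independent uniformly random bidders $i_1,\dots,i_T$. If some bidder
appears more than $R$ times, abort and allocate nothing. Otherwise start with
empty bundles and $L^0=\tL^0=0$, and do the following for $t=1,\dots,T$.
\begin{enumerate}
\item Set $p_j=f(\tL_j^{t-1})$. Bidder $i=i_t$, who holds $z$, finds her demand
$z'$ at prices $p+\eta\one$. She trades $z$ for $z'$ if
\[
  \bigl[v_i(z')-(p+\eta\one)\cdot z'\bigr]-\bigl[v_i(z)-(p-\eta\one)\cdot z\bigr]>0 .
\]
\item Let $L^t$ be the sum of all current bundles. Publish
$\tL^t=\tL^{t^-}+L^t-L^{t^-}+\nu^t$, where the $\nu^t_j$ are independent
$\Lap(\sigma)$ variables.
\end{enumerate}
Each bidder keeps her last bundle.
\end{algorithm}

\begin{theorem}\label{thm:general}
\textbf{NoisyTrades} is $\eps$-jointly differentially private and makes at most
$T$ demand queries. If $s\ge(E+b)/\eta^2$, then with probability at least
$1-\gamma$ it outputs a feasible allocation of welfare at least $\OPT-\alpha D$.
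For $\eps\le1$, the required supply is
\[
  O\Bigl(\frac{\min\{r,1/\alpha\}}{\alpha^2\eps}\cdot
  \polylog\bigl(n,k,1/\alpha,1/\gamma\bigr)\Bigr).
\]
\end{theorem}

\begin{remark}
For $\eps\le1$, this contains the guarantees $\OPT-\alpha d$ and $\OPT-\alpha nr$
that \cite{HHRRW16} gives for gross substitutes valuations with supply
$\polylog/(\alpha^3\eps)$.
\end{remark}

A demanded bundle costs at most $1$, since otherwise the empty bundle would be
better. Every item costs at least $\eta$, so a demanded bundle has at most
$1/\eta$ items, and it has at most $r$ items because prices are positive. Thus no
bidder ever holds more than $b$ items.

\begin{lemma}\label{lem:counter}
The published data are $\eps$-differentially private. With probability at least
$1-\gamma/3$ over the noise alone, $|\tL^t_j-L^t_j|\le E$ for all $t$ and $j$.
\end{lemma}
\begin{proof}
Fix an order that does not cause an abort, and fix a transcript
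$(\tL^t)_{t\le T}$. These determine each bidder's trades from her own valuation.
So on two $i$-neighbors, only the trades of $i$ differ. She makes at most $R$
trades on each input, and each changes the load by at most $2b$ in $\ell_1$ norm.
Each time step lies in at most $h$ of the intervals $(t^-,t]$, at most one of
each length. Hence the vectors $L^t-L^{t^-}$ on the two inputs differ by at most
$4bRh=\eps\sigma$ in total. The density of the transcript is proportional to
\[
  \exp\Bigl(-\frac1\sigma\sum_t
  \bigl\|\tL^t-\tL^{t^-}-(L^t-L^{t^-})\bigr\|_1\Bigr),
\]
with a constant independent of the input, so it changes by a factor of at most
$e^\eps$. For accuracy, $\tL^t_j-L^t_j$ is a sum of at most $h$ noise variables.
With probability at least $1-\gamma/3$, all $kT$ noise variables are at most
$E/h$ in absolute value.
\end{proof}

Let $W$ and $L$ be the current welfare and load. Put $F(x)=\int_0^xf$, and
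measure progress by the gap
\[
  \Delta=\OPT-W+\sum_jF(L_j).
\]
Let $g_i\ge0$ be the profit that bidder $i$ would make if she were picked next:
the left side of the test in Step 1 if it is positive, and $0$ otherwise.

\begin{lemma}\label{lem:progress}
Suppose that all published loads have error at most $E$, and that
$E+b\le\eta m$. Then the allocation is always feasible, picking bidder $i$ lowers
$\Delta$ by at least $g_i$, and $\sum_ig_i\ge\Delta-\alpha D/2$.
\end{lemma}
\begin{proof}
If a new bundle contains good $j$, then $p_j<1$ and so $\tL_j<s-m$. The new load
of $j$ is then less than $s-m+E+b\le s$. This proves feasibility.

In a trade, the old and new loads of $j$ are within $E+b\le\eta m$ of $\tL_j$.
Since $f$ is $(1/m)$-Lipschitz, it stays within $\eta$ of $p_j$ between them. So
$\sum_jF(L_j)$ grows by at most $(p+\eta\one)\cdot z'-(p-\eta\one)\cdot z$, and
$\Delta$ falls by at least $g_i$.

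Finally, take an optimal allocation with at most $r$ items per bidder. Each $g_i$
is at least the profit from trading for $i$'s bundle in it. Both this allocation
and the current one use at most $D$ items, so
\[
  \sum_ig_i\;\ge\;\OPT-W-\sum_jp_j(s-L_j)-2\eta D
  \;=\;\Delta-\sum_j\bigl[p_j(s-L_j)+F(L_j)\bigr]-2\eta D .
\]
If $L_j<s-3m$, then $p_j=F(L_j)=0$. Otherwise the bracket is at most
$(s-L_j)+\max\{0,L_j-s+2m\}\le3m\le4\eta L_j$. The brackets therefore sum to at
most $4\eta D$, and $6\eta=\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Privacy follows from Lemmas \ref{lem:counter} and \ref{lem:billboard}. If a
bidder appears $Q$ times in the order, then $\EE\,2^Q=(1+1/n)^T\le2^{2T/n}$. By
Markov's inequality and a union bound, the algorithm aborts with probability at
most $\gamma/3$. So it suffices to analyze the process without the abort rule.

Fix noise that is accurate in the sense of Lemma \ref{lem:counter}; the order
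remains uniform. By Lemma \ref{lem:progress}, the gap $\Delta_t$ after step $t$
is nonnegative and never increases. While $\Delta_t>\alpha D$, the next step
lowers it by at least $\Delta_t/(2n)$ in expectation. Hence
$Y_t=\Delta_t\cdot\one[\Delta_t>\alpha D]$ satisfies
$\EE Y_{t+1}\le(1-1/(2n))\,\EE Y_t$. Since $Y_0\le n$ and $D\ge1$,
\[
  \Pr[\Delta_T>\alpha D]\;\le\;\frac{ne^{-T/(2n)}}{\alpha D}\;\le\;\frac\gamma3 .
\]
As $W\ge\OPT-\Delta_T$, the theorem follows.
\end{proof}

\section{Conclusion and Open Problems}

The private matching theorem rests on one property of markets: when goods are
substitutes and supply is elastic, a single bidder has little total influence on
the prices. Given that, one use of the Laplace mechanism suffices.

Two questions remain. Can a single noisy price vector, computed as simply as in
Algorithm \ref{alg:match}, achieve the bounds of Theorem \ref{thm:general}? And
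what is the right dependence of the supply on $\alpha$ for matchings? For small
constant $\eps$, it lies between the lower bound $\alpha^{-1/2}$ of
\cite{HHRRW16} and, up to logarithms, the upper bound $\alpha^{-2}$ of Theorem
\ref{thm:general}.

\end{document}
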